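\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tame and Wild Cantor Bouquets of Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zorich maps are quasiregular counterparts of the exponential map. For small parameters their Julia sets consist of uncountably many disjoint curves. We prove that in every dimension $d\geq3$ a homeomorphism of $\R^d$ carries the planar Julia set of $e^z/4$ onto the Julia set of such a map and conjugates the dynamics on these sets. We also prove that all straight one-sided hairy squares are ambiently homeomorphic, which answers a question of Tsantaris.

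For a natural class of bi-Lipschitz deformations of Zorich maps the conjugacy persists, and it extends to $\R^d$ whenever $d\geq4$. In dimension three this class contains continuum many maps whose Julia sets are pairwise inequivalently embedded. One of these Julia sets contains no tame arc.
\end{abstract}
\maketitle

\section{Introduction}

Let $E_\lambda(z)=\lambda e^z$ with $0<\lambda<1/e$. Devaney and Krych \cite{DK} showed that the Julia set $\J(E_\lambda)$ is a union of disjoint \emph{hairs}, that is, curves running from a finite endpoint to $\infty$. Aarts and Oversteegen \cite{AO} determined how these hairs lie in the plane. Call two subsets of $\R^d$ \emph{ambiently homeomorphic} if a homeomorphism of $\R^d$ takes one onto the other. Then $\J(E_\lambda)$ is ambiently homeomorphic to a set of parallel half-lines called a \emph{straight brush}, and any two straight brushes are ambiently homeomorphic. Bara\'nski, Jarque and Rempe \cite{BJR} took this ambient property as the definition of a \emph{Cantor bouquet} and established it for all entire functions of finite order and disjoint type.

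In higher dimensions the place of the exponential is taken by a quasiregular map due to Zorich \cite{Zo}; see also \cite{MS}. Let $d\geq 2$ and $m=d-1$. We write points of $\R^d$ as $x=(y,t)$ with $y\in\R^m$, and call $\hgt x=t$ the \emph{height} of $x$. Let $h$ be a bi-Lipschitz map of a cube $Q=[-\rho,\rho]^m$ onto the closed upper unit hemisphere. Let $L\geq1$ be a Lipschitz constant of $h^{-1}$ with respect to the spherical distance. Set
\[
\Zo(y,t)=e^th(y),\qquad y\in Q,
\]
and extend $\Zo$ to $\R^d$ by reflecting in the sides of $Q\times\R$ in the domain and in $\{t=0\}$ in the range. We orient $h$ so that $\Zo$ is sense-preserving, and put $\Zo_\lambda=\lambda\Zo$. For $d=2$, $\rho=\pi/2$ and $h(y)=(\sin y,\cos y)$ we have $L=1$, and $\Zo_\lambda=E_\lambda$ in the coordinate $z=t+iy$.

Bergweiler \cite{Be} and Bergweiler and Nicks \cite{BN} proved that in $\R^3$ the Julia set $\J(\Zo_\lambda)$ consists of hairs when $\lambda$ is small. Its topological type was found by Tsantaris.

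\begin{theorem}[Tsantaris, \cite{Ts}]\label{known}
Let $d=3$, let $h$ be $L$-bi-Lipschitz and let $0<\lambda<e^{-L}/L$. Then $\J(\Zo_\lambda)$ is homeomorphic to a 3-d straight brush, $\J(\Zo_\lambda)\cup\{\infty\}$ is a Lelek fan, and $\infty$ is an explosion point for the set of endpoints.
\end{theorem}

This describes the Julia set as an abstract space and says nothing about its position in $\R^3$, where curves can be knotted and tangled. Tsantaris showed that the difficulty is real. He introduced \emph{straight one-sided hairy squares}, which are compactified brushes, and constructed a wild one-sided embedding of one of them. He left open whether even the straight ones are all ambiently homeomorphic.

Our first result settles the position of the Julia set and identifies the dynamics on it. Throughout, $E=E_{1/4}$, and $\mathbb C$ is embedded in $\R^d$ by $t+iy\mapsto(y,0,\dots,0,t)$.

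\begin{theorem}\label{flat}
Let $d\geq3$ and $0<\lambda<Le^{-L}$. There is a homeomorphism $\Theta$ of $\R^d$ such that
\[
\Theta(\J(E))=\J(\Zo_\lambda)\qquad\text{and}\qquad \Theta\circ E=\Zo_\lambda\circ\Theta\quad\text{on }\J(E).
\]
\end{theorem}

Thus, after a change of coordinates, the whole Julia set of a Zorich map lies in a plane and the map acts on it as the exponential. Some Zorich maps have an invariant Euclidean plane on which they act as an exponential map \cite{Be}, but that plane contains only a small part of the Julia set. Indeed, for $d=3$ and small $\lambda$ the Julia set has Hausdorff dimension $3$ \cite{Be}. By \cite{GV} this also shows that $\Theta$ cannot be quasiconformal.

Every topological statement about $E$ on $\J(E)$ now applies to Zorich maps. For instance, $\infty$ is an explosion point already for the escaping endpoints, by \cite{AR}. The non-escaping points of the Julia set together with $\infty$ form a totally separated set, by \cite{ER}.

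The next two theorems carry the theory of Aarts and Oversteegen to all higher dimensions. Brushes and straight hairy cubes are defined in Sections~\ref{prelim} and~\ref{cubes}. They include the 3-d straight brushes and the straight one-sided hairy squares of \cite{Ts}.

\begin{theorem}\label{extension}
Let $d\geq3$. Every homeomorphism between two brushes in $\R^d$ extends to a homeomorphism of $\R^d$.
\end{theorem}

\begin{theorem}\label{squares}
Let $d\geq3$. Any two straight hairy cubes in $\R^d$ are ambiently homeomorphic. In particular, any two straight one-sided hairy squares are ambiently homeomorphic in $\R^3$.
\end{theorem}

It remains to ask whether wild bouquets occur in dynamics. In the plane, quasiconformally equivalent entire functions of disjoint type are conjugate on their Julia sets by a homeomorphism of $\mathbb C$, by a theorem of Rempe \cite{Re2}. We consider the corresponding question for bi-Lipschitz deformations of $\Zo_\lambda$. Let $V\subset\{t=0\}$ be the cone consisting of $0$ and the branch values of $\Zo$.

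\begin{definition}[Deformed Zorich maps]
A \emph{deformed Zorich map} is a map $f=\psi\circ\Zo_\lambda$, where $\psi$ is a sense-preserving $K$-bi-Lipschitz homeomorphism of $\R^d$ and
\[
\psi(0)=0,\qquad \psi(V)\subset\{t\leq0\},\qquad 0<\lambda<KLe^{-K^2L}.
\]
\end{definition}

These maps are quasiregular of transcendental type. The choice $\psi=\id$ gives $E$ and the maps of Theorem~\ref{flat}.

\begin{theorem}\label{deformed}
Every deformed Zorich map $f$ of $\R^d$ is topologically conjugate on $\J(f)$ to $E$ on $\J(E)$. If $d\geq4$, the conjugacy extends to a homeomorphism of $\R^d$.
\end{theorem}

Dimension three is different. An arc is \emph{tame} if it is ambiently homeomorphic to a segment.

\begin{theorem}\label{wild}
There is a deformed Zorich map of $\R^3$ whose Julia set contains no tame arc. Moreover, there are continuum many deformed Zorich maps of $\R^3$, with the same $h$, $K$ and $\lambda$, no two of which have ambiently homeomorphic Julia sets.
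\end{theorem}

By Theorem~\ref{deformed} all these Julia sets consist of hairs and carry the same dynamics. Wild \emph{Cantor sets} were realized as Julia sets of uniformly quasiregular maps by Fletcher and Wu \cite{FW} and by Pankka and Wu \cite{PW}. We know of no earlier Julia set that is a wild bouquet.

The paper is organized as follows. Section~\ref{prelim} explains the method and collects the basic estimates. In Section~\ref{model} we construct the abstract conjugacy and straighten the hairs of $\Zo_\lambda$. Theorems~\ref{flat} and~\ref{extension} are proved in Section~\ref{proofflat}, and Theorem~\ref{squares} in Section~\ref{cubes}. Section~\ref{high} completes the proof of Theorem~\ref{deformed}, and Section~\ref{wildsec} contains the wild examples.

\section{Main ideas and preliminaries}\label{prelim}

Theorem~\ref{flat} rests on three observations. First, the inverse branches of a Zorich map can be numbered so that, on the scale $\log\log|x|$, they behave in the same way in all dimensions. This gives the conjugacy. Second, the inverse branches send rays from the origin to vertical lines. A correction that turns vertical lines into rays therefore produces a model with straight hairs. Third, when $d\geq3$ there is enough room to permute straight hairs by shears. For Theorem~\ref{wild} we use the branching of $\Zo$ to find an unknotted curve whose lifts are knotted. The dynamics then copies the knot to arbitrarily small scales.

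We refer to \cite{Ri} for quasiregular maps. Following \cite{BN}, the Julia set $\J(f)$ consists of the points $x$ such that $\R^d\setminus\bigcup_{k\geq1}f^k(U)$ has conformal capacity zero for every neighbourhood $U$ of $x$. We only need that a point has capacity zero and a ball does not. For $E$ this is the usual Julia set.

We write $H_{>c}=\{t>c\}$, and similarly for other half-spaces. For a map $g$ we put $\|g\|=\sup|g(x)-x|$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

An \emph{open cell} in $\R^m$ is an open set homeomorphic to $\R^m$. We call a compact set $D\subset\R^m$ a \emph{dust} if, for every $\varepsilon>0$, it is covered by finitely many disjoint open cells of diameter less than $\varepsilon$. The part of $D$ in each cell is then compact. Dusts are totally disconnected. Closed subsets of dusts, and images of dusts under homeomorphisms of $\R^m$, are dusts. We shall use the following fact, which is proved by a radial map.
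\begin{enumerate}[label=(S)]
\item If $U$ is an open cell, $A\subset U$ is compact and $a\in U$, then some homeomorphism with compact support in $U$ fixes $a$ and takes $A$ into any prescribed neighbourhood of $a$.
\end{enumerate}

\begin{definition}[Brushes]
A \emph{brush} is a non-empty closed set $B\subset\R^m\times[0,\infty)$ such that
\begin{enumerate}[label=(\roman*)]
\item if $(y,t)\in B$ and $t'>t$, then $(y,t')\in B$;
\item the projection to $\R^m$ of every compact subset of $B$ is a dust.
\end{enumerate}
\end{definition}

The path components of a brush are vertical half-lines, its hairs. Compact subsets of $(\R\setminus\mathbb Q)^2$ are dusts. Hence the 3-d straight brushes of \cite{Ts} are brushes, after a permutation of the coordinates.

Now let $f=\psi\circ\Zo_\lambda$ be a deformed Zorich map. The bound on $\lambda$ allows us to fix $M$ with
\[
M>K^2L,\qquad K\lambda e^M<M.
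\]
Put $H=H_{\geq M}$ and $\alpha=K^2L/M<1$. Since $|f(y,t)|\leq K\lambda e^t$, we have
\begin{equation}\label{trap}
f(H_{\leq M})\subset B(0,M)\subset H_{<M}.
\end{equation}

Let $\Gamma$ be the group of even products of the reflections used to define $\Zo$. Over $\R^d\setminus V$ the map $\Zo$ is a regular covering with deck group $\Gamma$. The domain $\psi^{-1}(H_{>0})$ is simply connected and misses $V$. So $f$ has inverse branches $\Lambda_1,\Lambda_2,\dots$ on $H_{>0}$, which are permuted simply transitively by $\Gamma$. They are locally bi-Lipschitz embeddings, and their images are disjoint and cover $f^{-1}(H_{>0})$. We number them so that $|\Lambda_j(0,M)|$ is non-decreasing.

\begin{lemma}\label{estimates}
For all $x,x'\in H$ and $j\geq1$,
\begin{align}
|\Lambda_j(x)-\Lambda_j(x')|&\leq\alpha|x-x'|,\label{contr}\\
|\Lambda_j(x)-\Lambda_j(x')|&\leq K^2L\big(\pi+\big|\log|x|-\log|x'|\big|\big),\label{logest}\\
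|\Lambda_j(x)|&\asymp j^{1/m}+\log|x|.\label{size}
\end{align}
\end{lemma}

\begin{proof}
The metric $|dz|/|z|$ is the product metric in the coordinates $(z/|z|,\log|z|)$. So a local inverse of $\Zo_\lambda$ takes a path to one of length at most $L\int|dz|/|z|$. As $|\psi^{-1}(x)|\geq|x|/K$, the branch $\Lambda_j$ takes a path in $H_{>0}$ to one of length at most $K^2L\int|dx|/|x|$. A straight segment gives \eqref{contr}. A radial segment followed by a great circle arc gives \eqref{logest}.

The points $\Lambda_j(0,M)$ form an orbit of $\Gamma$, which contains a lattice of rank $m$ with finite index. Hence $|\Lambda_j(0,M)|\asymp j^{1/m}$. Since $\log|x|\geq\log M>0$, \eqref{logest} gives $|\Lambda_j(x)-\Lambda_j(0,M)|\leq C\log|x|$. Also $\hgt\Lambda_j(x)=\log(|\psi^{-1}(x)|/\lambda)$, and this exceeds $M$ by \eqref{trap}, so $\hgt\Lambda_j(x)\asymp\log|x|$. These three facts give \eqref{size}.
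\end{proof}

By \eqref{size} and \eqref{trap}, the \emph{tracts} $T_j=\Lambda_j(H)$ form a locally finite family of disjoint closed subsets of $H_{>M}$, and $\partial T_j=\Lambda_j(\partial H)$. A point whose orbit stays in $H$ has an \emph{itinerary} $j_0j_1\dots$, defined by $f^n(x)\in T_{j_n}$. Each entry is a locally constant function of the point. For a word $\mathbf j=j_0\dots j_{n-1}$ we write $\Lambda_{\mathbf j}=\Lambda_{j_0}\circ\dots\circ\Lambda_{j_{n-1}}$.

\begin{lemma}\label{julia}
$\J(f)=\{x: f^n(x)\in H\text{ for all }n\geq0\}$.
\end{lemma}

\begin{proof}
If the orbit of $x$ leaves $H$, then by \eqref{trap} the iterates are uniformly bounded near $x$. So $x\notin\J(f)$.

Suppose that the orbit stays in $H$, and let $U=B(x,\varepsilon)$. By \eqref{contr}, $f^n(U)$ contains $H\cap B(f^n(x),\varepsilon\alpha^{-n})$, and so it contains arbitrarily large balls lying in $H$. For large $r$, a ball of radius $2r$ with centre at height $a$ contains the product of a period cube of $\Zo$ with $[a-r,a+r]$. Its image under $f$ therefore contains the shell
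\[
K\lambda e^{a-r}\leq|z|\leq\lambda e^{a+r}/K.
\]
For $a\geq M$ and large $r$, this shell contains a large ball with centre at height $0$. Using the same inclusion with $a=0$, we get $\bigcup_kf^k(U)\supset\R^d\setminus\{0\}$.
\end{proof}

\section{Conjugating the dynamics and straightening the hairs}\label{model}

Both constructions in this section are pullback arguments, of the kind used in the plane by Rempe \cite{Re1,Re2}.

\subsection{The conjugacy}
Put $w(x)=\log\log|x|$ for $|x|>1$. The following lemma contains the first part of Theorem~\ref{deformed}.

\begin{lemma}\label{conjugacy}
Let $f$ and $\tilde f$ be deformed Zorich maps, possibly in different dimensions. There is a homeomorphism $\varphi:\J(f)\to\J(\tilde f)$ such that $\varphi\circ f=\tilde f\circ\varphi$ and $w\circ\varphi-w$ is bounded.
\end{lemma}

\begin{proof}
A tilde marks the objects belonging to $\tilde f$. By \eqref{size},
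\[
\log|\Lambda_j(x)|=\max\{m^{-1}\log j,\,w(x)\}+O(1).
\]
The left side is at least $\log M>0$, so it is comparable to $\max\{\log j,w(x),2\}$. Hence
\[
w(\Lambda_j(x))=g_j(w(x))+O(1),\qquad\text{where}\quad g_j(u)=\log\max\{\log j,u,2\}.
\]
The functions $g_j$ are $\frac12$-Lipschitz, and they depend neither on $f$ nor on the dimension. So there is $C_0$ such that
\begin{equation}\label{half}
|w(\Lambda_j(x))-w(\tilde\Lambda_j(\tilde x))|\leq\tfrac12|w(x)-w(\tilde x)|+C_0
\end{equation}
for all $j$, all $x\in H$ and all $\tilde x\in\tilde H$. Fix $C\geq 2C_0+|\log\log M-\log\log\tilde M|$. Say that $x\in\J(f)$ and $\tilde x\in\J(\tilde f)$ are \emph{related} if they have the same itinerary and
\[
|w(f^n(x))-w(\tilde f^n(\tilde x))|\leq C\qquad\text{for all }n\geq0.
\]
This relation is closed, and it is invariant under $f\times\tilde f$.

Let $x\in\J(f)$ have itinerary $j_0j_1\dots$. For each $N$ choose $z\in\tilde H$ with $|w(z)-w(f^N(x))|\leq C$, and put $z_N=\tilde\Lambda_{j_0\dots j_{N-1}}(z)$. By \eqref{half}, $|w(f^n(x))-w(\tilde f^n(z_N))|\leq C$ for $0\leq n\leq N$. In particular $(z_N)$ is bounded. Any limit point of this sequence is related to $x$.

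Suppose that $a$ and $b$ are both related to $x$, and denote their orbits by $a_n$ and $b_n$. Then $\log|a_{n+2}|\asymp\log|b_{n+2}|$, uniformly in $n$. As the itineraries agree, \eqref{size} gives $|a_{n+1}|\asymp|b_{n+1}|$. Then \eqref{logest} gives $|a_n-b_n|\leq C_1$, and \eqref{contr} gives $|a-b|\leq C_1\tilde\alpha^n$ for all $n$. Thus $a=b$.

By symmetry, the relation is the graph of a bijection $\varphi$. Both $\varphi$ and $\varphi^{-1}$ have closed graphs and are bounded on bounded sets, so they are continuous.
\end{proof}

\subsection{A model with straight hairs}
In this subsection $f=\Zo_\lambda$ with $0<\lambda<Le^{-L}$, and $d\geq2$. Define
\[
\theta(y,t)=\frac{|(y,t)|}{|(y,M)|}\,(y,M)\quad\text{on }H,\qquad\theta=\id\quad\text{on }H_{\leq M}.
\]
This is a homeomorphism of $\R^d$ that preserves $H$ and $|x|$. It takes the vertical half-lines in $H$ into rays from the origin. Our model is $G=\theta^{-1}\circ\Zo_\lambda$.

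\begin{lemma}\label{straight}
There is a homeomorphism $\Phi$ of $\R^d$ with $\|\Phi\|<\infty$ and $\Phi\circ G=\Zo_\lambda\circ\Phi$ on $\R^d$. The set $B=\Phi^{-1}(\J(\Zo_\lambda))$ is a brush.
\end{lemma}

\begin{proof}
The inverse branches of $G$ on $H$ are $\Lambda_j^*=\Lambda_j\circ\theta:H\to T_j$. Since $\Lambda_j$ maps rays to vertical lines,
\begin{equation}\label{skew}
\Lambda_j^*(y,t)=\big(\tau_j(y),\,\log(|(y,t)|/\lambda)\big),
\end{equation}
where $\tau_j(y)$ is the horizontal part of $\Lambda_j(y,M)$. The maps $\tau_j$ are $\alpha$-Lipschitz homeomorphisms of $\R^m$ onto disjoint open cubes. The second component in \eqref{skew} is $1/M$-Lipschitz, and $1/M\leq\alpha$. So if $0<\varepsilon<1-\alpha$, each $\Lambda_j^*$ contracts the norm $|y|+\varepsilon|t|$ by the factor $\alpha+\varepsilon$. Moreover $\Lambda_j^*=\Lambda_j$ on $\partial H$, and $|\Lambda_j^*-\Lambda_j|\leq\pi L$ on $H$ by \eqref{logest}.

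Let $\mathcal M$ be the set of continuous maps $\Phi:\R^d\to\R^d$ with $\|\Phi\|<\infty$, $\Phi(H)\subset H$ and $\Phi=\id$ on $H_{\leq M}$. It is complete in the uniform metric. For $\Phi\in\mathcal M$ put
\[
\mathcal P\Phi=\Lambda_j\circ\Phi\circ(\Lambda_j^*)^{-1}\quad\text{on }T_j,\qquad\mathcal P\Phi=\id\quad\text{elsewhere}.
\]
The first formula gives the identity on $\partial T_j$, so $\mathcal P\Phi$ is continuous. Also $\|\mathcal P\Phi\|\leq\alpha\|\Phi\|+\pi L$. By \eqref{contr}, $\mathcal P$ is a contraction of $\mathcal M$. Let $\Phi$ be its fixed point.

Exchanging $\Lambda_j$ and $\Lambda_j^*$, and using the norm $|y|+\varepsilon|t|$, we obtain a second fixed point $\Psi$. The composition $\Phi\circ\Psi$ is fixed by the contraction in which both families of branches are $(\Lambda_j)$. So is the identity, and hence $\Phi\circ\Psi=\id$. Likewise $\Psi\circ\Phi=\id$.

On the tracts, the equation $\Phi\circ G=\Zo_\lambda\circ\Phi$ is the fixed point equation. If $x$ lies in no tract, then $G(x)=\Zo_\lambda(x)\notin H$, and $\Phi$ fixes both this point and $x$. So the equation holds everywhere.

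By Lemma~\ref{julia}, $B=\bigcap_n\bigcup_{|\mathbf j|=n}\Lambda^*_{\mathbf j}(H)$. By \eqref{skew}, each $\Lambda_j^*$ maps upward vertical half-lines onto upward vertical half-lines. This gives property (i). For each $n$, the projection of $B$ is covered by the disjoint open cells $\tau_{j_0}\circ\dots\circ\tau_{j_{n-1}}(\R^m)$, whose diameters are at most $\alpha^{n-1}\operatorname{diam}Q$. This gives property (ii).
\end{proof}

\section{Proving Theorems \ref{flat} and \ref{extension}}\label{proofflat}

We need two lemmas. The first adjusts heights, and the second puts the hairs in general position.

\begin{lemma}\label{vertical}
Let $B$ be a brush on which the height is a proper function. Let $\phi:B\to[0,\infty)$ be continuous, proper and strictly increasing on each hair. Then $(y,t)\mapsto(y,\phi(y,t))$ extends to a homeomorphism of $\R^d$ that preserves every vertical line.
\end{lemma}

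\begin{proof}
The function
\[
b(t)=\int_{t-1}^t\inf\{\phi(x):x\in B,\ \hgt x\geq s\}\,ds
\]
is continuous, non-decreasing and tends to $\infty$, and $b(t)\leq\phi(y,t)$ on $B$. By Tietze's theorem, $\phi$ has a continuous extension $u$ to $\R^d$. Taking a maximum, we may assume that $u(y,t)\geq b(t)$. Put
\[
\hat\phi(y,t)=\inf_{s\geq t}u(y,s)-\int_t^\infty e^{-s}\min\{1,\dist((y,s),B)\}\,ds.
\]
The first term is continuous, because locally the infimum is taken over a bounded range of $s$. It is non-decreasing in $t$ and equals $\phi$ on $B$. The integral vanishes on $B$, is strictly decreasing in $t$ off $B$, and tends to $\infty$ as $t\to-\infty$. Hence $\hat\phi$ extends $\phi$, and each $\hat\phi(y,\cdot)$ is an increasing homeomorphism of $\R$. The required map is $(y,t)\mapsto(y,\hat\phi(y,t))$.
\end{proof}

\begin{lemma}\label{baire}
Let $D_1\subset D_2\subset\dots$ be dusts in $\R^m$. There is a homeomorphism $k=(k_1,\dots,k_m)$ of $\R^m$ such that $k_1$ is injective on $\bigcup_nD_n$.
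\end{lemma}

\begin{proof}
With the topology of uniform convergence in the spherical metric, the homeomorphisms of $\R^m$ form a completely metrizable space. Let $\mathcal O_n$ be the set of those $k$ for which $k_1(y)\neq k_1(y')$ whenever $y,y'\in D_n$ and $|y-y'|\geq1/n$. This set is open by compactness.

It is also dense. Given $k$, cover $D_n$ by finitely many disjoint open cells $U_i$ of diameter less than some small $\varepsilon<1/n$. Choose points $a_i\in U_i$ such that the numbers $k_1(a_i)$ are distinct. By (S) there is a homeomorphism $g$, supported in $\bigcup U_i$, that takes $D_n\cap U_i$ so close to $a_i$ that the sets $k_1(g(D_n\cap U_i))$ are disjoint. Then $k\circ g\in\mathcal O_n$ and $\|g\|\leq\varepsilon$. By Baire's theorem there is $k\in\bigcap_n\mathcal O_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $\varphi:B\to B'$ be a homeomorphism of brushes. We may replace either brush by its image under a homeomorphism of $\R^d$, and we change $\varphi$ accordingly.

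After applying $(y,t)\mapsto(y,t+|y|)$, the height is proper on $B$ and on $B'$. The map $\varphi$ takes hairs onto hairs and is increasing on each of them. So Lemma~\ref{vertical} applies to $\hgt\circ\varphi$, and we may assume that $\varphi$ preserves height. Next apply Lemma~\ref{baire} to the projections of the sets $B\cap H_{\leq n}$, and similarly for $B'$. Since $m\geq2$, we may assume that the coordinate $y_1$ separates the hairs of $B$ and that $y_2$ separates the hairs of $B'$.

We finish with Klee's trick \cite{Kl}. The maps $\pi_1=(y_1,t):B\to\R^2$ and $\pi_2=(y_2,t):B'\to\R^2$ are injective and proper, so they are embeddings with closed images. By Tietze's theorem there are continuous functions $\xi_1,\dots,\xi_m$ on $\R^2$ such that, for $x\in B$,
\[
\xi_1(\pi_2(\varphi(x)))=y_1(\varphi(x))-y_1(x),\qquad \xi_i(\pi_1(x))=y_i(\varphi(x))-y_i(x)\quad(i\geq2).
\]
Let $S_1$ add $\xi_i(y_1,t)$ to the coordinate $y_i$ for every $i\geq2$. Let $S_2$ add $\xi_1(y_2,t)$ to $y_1$. Both are homeomorphisms of $\R^d$. For $x\in B$ the points $S_1(x)$ and $\varphi(x)$ differ at most in their first coordinate, and $S_2(S_1(x))=\varphi(x)$.
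\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $\Phi,B$ and $\Phi_E,B_E$ be given by Lemma~\ref{straight} for $\Zo_\lambda$ and for $E$. Extend $\Phi_E$ to $\R^d$ by letting it act trivially on $y_2,\dots,y_m$. A dust in a line is a dust in $\R^m$, so $B_E$ is a brush in $\R^d$. Let $\varphi:\J(E)\to\J(\Zo_\lambda)$ be the conjugacy of Lemma~\ref{conjugacy}. By Theorem~\ref{extension}, the map $\Phi^{-1}\circ\varphi\circ\Phi_E:B_E\to B$ extends to a homeomorphism $\Theta_0$ of $\R^d$. Take $\Theta=\Phi\circ\Theta_0\circ\Phi_E^{-1}$.
\end{proof}

\begin{remark}
The same argument shows that the homeomorphism in Theorem~\ref{known} extends to $\R^3$. Also, the one-point compactification of a 3-d straight brush is a Lelek fan with top $\infty$ \cite{Ts}, and all Lelek fans are homeomorphic \cite{BO,Ch}. So any two 3-d straight brushes are ambiently homeomorphic.
\end{remark}

\section{Hairy squares and hairy cubes}\label{cubes}

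Let $I=[0,1]$ and $m\geq2$. For a function $\ell:I^m\to[0,\infty)$ put
\[
X_\ell=\{(y,t):y\in I^m,\ 0\leq t\leq\ell(y)\}.
\]
A point $(y,\ell(y))$ with $\ell(y)>0$ is a \emph{tip}, and $y$ is its \emph{foot}.

\begin{definition}[Straight hairy cubes]
A compact set $X_\ell$ is a \emph{straight hairy cube} if
\begin{enumerate}[label=(\roman*)]
\item for every $c>0$ the set $\{\ell\geq c\}$ is a dust contained in $(0,1)^m$;
\item the tips are dense in $X_\ell$.
\end{enumerate}
\end{definition}

In \cite{Ts} a straight one-sided hairy square is a compact set $X_\ell\subset I^3$ with the following properties. The set $\{\ell>0\}$ is dense in $I^2$. The function $\ell$ vanishes on $\partial I^2$, and on a dense set of lines parallel to each coordinate axis. Finally, if $\ell(y)>0$, then $\ell(y)$ is a limit of values of $\ell$ along each of the four coordinate directions at $y$.

Such a set is a straight hairy cube. Property (i) follows by cutting along the lines on which $\ell=0$. For (ii) it is enough to approximate a point $(y_1,y_2,c)$ with $0<c<\ell(y_1,y_2)$. Take $s>y_1$ close to $y_1$ with $\ell(s,y_2)=0$. Let $s'$ be the largest point of $[y_1,s]$ with $\ell(s',y_2)\geq c$. Approaching $s'$ from the right gives $\ell(s',y_2)\leq c$. So $(s',y_2,c)$ is a tip.

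Planar uniqueness theorems of this type are proved in \cite{AO,CP} using the linear order of the hairs, which is not available here. We use instead the following form of the classical back-and-forth argument. It will be needed again in Section~\ref{high}.

\begin{lemma}\label{limit}
Let $\mathcal G$ be a group of homeomorphisms of $\R^d$. Let $\mathcal X$ be a $\mathcal G$-invariant family, either of non-empty compact sets with the Hausdorff distance, or of embeddings of a fixed compact space with the uniform distance. Suppose that there is a constant $C$ with the following property. Whenever $X,X'\in\mathcal X$, $\dist(X,X')<\varepsilon$ and $\delta>0$, some $g\in\mathcal G$ satisfies
\[
\|g\|\leq C\varepsilon\qquad\text{and}\qquad\dist(gX,X')<\delta.
\]
Then any member of $\mathcal X$ is carried to any other by a homeomorphism of $\R^d$.
\end{lemma}

\begin{proof}
Let $\mathbf d(\Phi,\Psi)$ be the sum of the uniform spherical distances from $\Phi$ to $\Psi$ and from $\Phi^{-1}$ to $\Psi^{-1}$. This is a complete metric on the homeomorphisms of $\R^d$. For fixed $\Phi$ we have $\mathbf d(g\Phi,\Phi)\to0$ as $\|g\|\to0$.

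Given $X$ and $X'$, we construct $\Phi_n\in\mathcal G$, starting with $\Phi_0=\Phi_1=\id$. Write $X_n=\Phi_nX$ for even $n$ and $X_n=\Phi_nX'$ for odd $n$, and take $\varepsilon_0>\dist(X,X')$. Suppose that $\dist(X_n,X_{n+1})<\varepsilon_n$. First choose $\varepsilon_{n+1}<2^{-n}$ so small that $\|g\|\leq C\varepsilon_{n+1}$ implies $\mathbf d(g\Phi_{n+1},\Phi_{n+1})<2^{-n}$. Then choose $g_n\in\mathcal G$ with $\|g_n\|\leq C\varepsilon_n$ and $\dist(g_nX_n,X_{n+1})<\varepsilon_{n+1}$, and put $\Phi_{n+2}=g_n\Phi_n$.

Now $\mathbf d(\Phi_{n+3},\Phi_{n+1})<2^{-n}$. So the even and the odd subsequences converge to homeomorphisms $\Phi$ and $\Phi'$, and $\Phi X=\Phi'X'$.
\end{proof}

\begin{lemma}\label{points}
Let $a_1,\dots,a_N,b_1,\dots,b_N$ be distinct points of $(0,1)^m$ with $|a_i-b_i|<\varepsilon$. There is a homeomorphism $g$ of $\R^m$, supported in $I^m$, with $g(a_i)=b_i$ for all $i$ and $\|g\|\leq(m+1)^2\sqrt m\,\varepsilon$.
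\end{lemma}

\begin{proof}
For $r=0,\dots,m$ consider the cubical grid with walls $y_k\in(r+(m+1)\Z)\varepsilon$. For a given pair $a_i,b_i$, each of the $m$ coordinates prevents at most one grid from having both points in the same open cube. So we can assign each pair to a grid in which it does lie in one open cube.

Since $m\geq2$, every permutation of a finite subset of a domain in $\R^m$ is induced by a homeomorphism with compact support in that domain. Hence there is $g_r$, supported in $I^m$ and preserving the cubes of the $r$th grid, that exchanges the pairs assigned to this grid and fixes the other given points. Take $g=g_m\circ\dots\circ g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
Let $\mathcal G$ be the group of homeomorphisms $(y,t)\mapsto(g(y),\phi(y,t))$, where $g$ is a homeomorphism supported in $I^m$ and each $\phi(y,\cdot)$ is an increasing homeomorphism fixing $0$. This group preserves the family of straight hairy cubes. We verify the hypothesis of Lemma~\ref{limit}.

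Let $X=X_\ell$ and $X'$ be at Hausdorff distance less than $\varepsilon$, and let $\delta>0$. Every point of either set is within $\varepsilon$ of infinitely many tips of the other. Choose tips $(b_i,v_i)$, $1\leq i\leq k$, that form a $\delta$-net in $X'$. Choose tips $(a_i,u_i)$ of $X$ within $\varepsilon$ of them, so that all $2k$ feet are distinct. Fix $\eta>0$ smaller than $\delta$ and than all $u_i$ and $v_i$.

Cover $D=\{\ell\geq\eta\}$ by disjoint open cells $U_1,\dots,U_N\subset(0,1)^m$ of diameter less than $\varepsilon$, each meeting $D$. Put $D_i=D\cap U_i$. The function $\ell$ is upper semicontinuous, since $X$ is compact. So by taking the cells small we can arrange that
\[
a_i\in U_i\quad\text{and}\quad\ell<u_i+\delta\text{ on }U_i,\qquad 1\leq i\leq k.
\]
For $i>k$ put $u_i=\max_{D_i}\ell$. Choose a tip $(b_i,v_i)$ of $X'$ within $\varepsilon$ of a highest tip of $X$ over $D_i$, and choose any point $a_i\in U_i$. We keep all $2N$ points $a_i,b_i$ distinct. Then $|a_i-b_i|<2\varepsilon$ and $|u_i-v_i|<\varepsilon$ for every $i$.

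Let $\sigma_i$ be the piecewise linear homeomorphism of $\R$ that has slope one on $[u_i,\infty)$ and is otherwise defined as follows.
\begin{itemize}
\item For $i\leq k$ it is the identity on $(-\infty,\eta]$ and affine on $[\eta,u_i]$, with $\sigma_i(u_i)=v_i$.
\item For $i>k$ it is the identity on $(-\infty,0]$ and linear on $[0,u_i]$, with $\sigma_i(u_i)=\min\{u_i,v_i\}$.
\end{itemize}
In both cases $\|\sigma_i\|<\varepsilon$, $\sigma_i(\eta)\leq\eta$, and $\sigma_i\circ\ell\leq v_i+\delta$ on $D_i$. Take continuous functions $\chi_i:\R^m\to I$ with compact support in $U_i$ and equal to $1$ on $D_i$. Put
\[
\phi(y,t)=t+\sum_i\chi_i(y)\,(\sigma_i(t)-t).
\]
Lemma~\ref{points} gives $g_2$ with $g_2(a_i)=b_i$ and $\|g_2\|\leq C\varepsilon$, where $C$ depends only on $m$. By (S) there is $g_1$, supported in $\bigcup U_i$ and fixing every $a_i$, such that $g=g_2\circ g_1$ maps $D_i$ into $B(b_i,\delta)$.

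The map $\hat g(y,t)=(g(y),\phi(y,t))$ belongs to $\mathcal G$, and $\|\hat g\|\leq(C+2)\varepsilon$. It takes the hairs over $D_i$ to within $2\delta$ of the hair of $X'$ over $b_i$. It takes all other points of $X$ to within $\eta$ of $I^m\times\{0\}\subset X'$. Finally, $\hat g(a_i,u_i)=(b_i,v_i)$ for $i\leq k$, so $\hat g(X)$ contains a $\delta$-net of $X'$. Hence $\dist(\hat g(X),X')\leq2\delta$, and Lemma~\ref{limit} completes the proof.
\end{proof}

\section{Unknotting in dimensions four and higher}\label{high}

The second part of Theorem~\ref{deformed} is an unknotting statement by general position, in the spirit of Bryant \cite{Br} and Shtan'ko \cite{Sh}. In our Lipschitz setting it has a short direct proof. By a \emph{Lipschitz curve} we mean a Lipschitz image of $[0,1]$.

\begin{definition}[Thin sets]
A compact set $X\subset\R^d$ is \emph{thin} if for every $\eta>0$ there is a Lipschitz curve $\mathcal C$ with the following property. For every neighbourhood $W$ of $\mathcal C$, some bi-Lipschitz homeomorphism $g$ of $\R^d$ satisfies $\|g\|<\eta$ and $g(X)\subset W$.
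\end{definition}

Bi-Lipschitz homeomorphisms of $\R^d$ preserve thinness. Let $\iota(x)=x/|x|^2$.

\begin{lemma}\label{thin}
For every deformed Zorich map $f$, the set $X=\iota(\J(f))\cup\{0\}$ is thin.
\end{lemma}

\begin{proof}
Fix a large $r$ and a large $n$. The compact set $J_r=\J(f)\cap\overline B(0,r)$ meets finitely many of the disjoint closed sets $\Lambda_{\mathbf j}(H)$ with $|\mathbf j|=n$. For each of these words, $\Lambda_{\mathbf j}^{-1}(J_r)$ is a compact subset of $H_{>M}$. The spheres about $0$ meet $H_{>M}$ in caps centred on the vertical axis. By flowing along the meridians of these caps, we can move $\Lambda_{\mathbf j}^{-1}(J_r)$ into any neighbourhood of a fixed segment of the axis. This is done by a diffeomorphism that preserves $|x|$ and has compact support in $H_{>M}$.

Conjugate these diffeomorphisms by the maps $\Lambda_{\mathbf j}$ and combine them. We obtain a bi-Lipschitz homeomorphism $g$, with compact support in $H_{>M}$, that takes $J_r$ into any prescribed neighbourhood of a fixed finite union $\mathcal C_0\subset H$ of Lipschitz curves. By \eqref{contr} and \eqref{logest}, $\|g\|\leq\pi K^2L\alpha^{n-1}$, which we may assume to be less than $1$.

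Put $\varrho=1/(r-1)$. Since $\iota$ is $1$-Lipschitz on $H$, the bi-Lipschitz map $\iota g\iota$ satisfies $\|\iota g\iota\|\leq\|g\|$. It takes $X$ into any prescribed neighbourhood of $\iota(\mathcal C_0)\cup\overline B(0,\varrho)$. The Lipschitz map
\[
c(x)=\min\{1,\max\{0,|x|/\varrho-1\}\}\,x
\]
collapses $\overline B(0,\varrho)$ to $0$. As $s\downarrow0$, it is the uniform limit of the bi-Lipschitz homeomorphisms $c_s=(1-s)c+s\,\id$, and $\|c_s\|\leq2\varrho$. So the maps $c_s\circ\iota g\iota$ take $X$ into any neighbourhood of a Lipschitz curve containing $c(\iota(\mathcal C_0))\cup\{0\}$. They move points by at most $2\varrho+\pi K^2L\alpha^{n-1}$, which is small when $r$ and $n$ are large.
\end{proof}

\begin{lemma}\label{shear}
Let $d\geq4$ and let $X\subset\R^d$ be thin. Let $e:X\to\R^d$ be continuous with $\|e\|<\varepsilon$, and let $\delta>0$. There is a bi-Lipschitz homeomorphism $\hat g$ of $\R^d$ with $\|\hat g\|\leq(d+1)\varepsilon$ and $|\hat g-e|<3\delta$ on $X$.
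\end{lemma}

\begin{proof}
Choose a Lipschitz map $u=(u_1,\dots,u_d)$ on $\R^d$ with $|u|\leq\varepsilon$ and $|x+u(x)-e(x)|<\delta$ on $X$. Choose $\eta<\varepsilon$ with $(1+\operatorname{Lip}u)\eta<\delta$. Let $\mathcal C$ be the curve given by thinness for this $\eta$.

We define bi-Lipschitz homeomorphisms $S_0=\id,S_1,\dots,S_d$. The directions of the chords of the Lipschitz curve $S_{i-1}(\mathcal C)$ form a locally Lipschitz image of a subset of $\R^2$. Since $d-1\geq3$, they have measure zero in the unit sphere. Choose a unit vector $v_i$, close to the $i$th basis vector, that is not such a direction. The orthogonal projection $\pi_i$ along $v_i$ is injective on $S_{i-1}(\mathcal C)$. So there is a Lipschitz function $a_i$ on $v_i^\perp$, with $|a_i|\leq\varepsilon$, such that $a_i\circ\pi_i\circ S_{i-1}$ is as close as we wish to $u_i$ on $\mathcal C$. Let $S_i$ be $S_{i-1}$ followed by the shear $x\mapsto x+a_i(\pi_i(x))v_i$.

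Then $\|S_d\|\leq d\varepsilon$. If the approximations are good enough, $|S_d(x)-x-u(x)|<\delta$ on $\mathcal C$, and hence on a neighbourhood $W$ of $\mathcal C$. Take a bi-Lipschitz $g$ with $\|g\|<\eta$ and $g(X)\subset W$, and put $\hat g=S_d\circ g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformed}]
The first statement is Lemma~\ref{conjugacy}. Let $d\geq4$. By Theorem~\ref{flat}, it suffices to extend the conjugacy $\varphi:\J(f)\to\J(\Zo_\lambda)$ of Lemma~\ref{conjugacy}. Note that $\lambda<KLe^{-K^2L}\leq Le^{-L}$.

Put $X=\iota(\J(f))\cup\{0\}$. Let $\mathcal X$ be the family of embeddings of $X$ in $\R^d$ with thin image, and let $\mathcal G$ be the group of bi-Lipschitz homeomorphisms. By Lemma~\ref{shear}, the hypothesis of Lemma~\ref{limit} holds. By Lemma~\ref{thin}, $\mathcal X$ contains both the inclusion and the map $\iota\varphi\iota$, extended by $0\mapsto0$. Hence $\iota\varphi\iota$ extends to a homeomorphism of $\R^d\cup\{\infty\}$ that fixes $0$ and $\infty$. Conjugating by $\iota$ gives the required extension of $\varphi$.
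\end{proof}

\section{Wild Julia sets}\label{wildsec}

In this section $d=3$. The set $V$ consists of four horizontal rays from $0$, and a small loop around one of them has no closed lift under $\Zo$. Let $\mathcal A$ be the positive vertical axis. We use some standard facts from knot theory, for which see \cite{Ro}.

An interior point $z$ of a curve $\gamma$ is \emph{flat} if it has an open neighbourhood $U$ such that $(U,U\cap\gamma)$ is homeomorphic to $(\R^3,\R)$. Such neighbourhoods can then be taken arbitrarily small. Otherwise $z$ is \emph{wild}. All interior points of a tame arc are flat.

Let $O_0\subset H_{>0}$ be a small closed cube centred on $\mathcal A$. Let $\kappa$ be the curve obtained from $\mathcal A$ by replacing $\mathcal A\cap O_0$ with a polygonal spanning arc tied in a trefoil knot. Let $N_0$ be the closure of the complement in $O_0$ of a regular neighbourhood of this arc. Then $N_0$ is a trefoil exterior. Its boundary is a torus, its fundamental group is non-abelian, and $H_1(N_0)\cong\Z$ is generated by a meridian of the arc.

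A \emph{knotted ball} for a curve $\gamma$ is the image $(O,N)$ of $(O_0,N_0)$ under an embedding of a neighbourhood of $O_0$ that takes $\kappa\cap O_0$ onto $\gamma\cap O$.

\begin{lemma}\label{obstruction}
Let $S$ be an open subset of $\R^3$ homeomorphic to $\R^3\setminus\R$. Let $N\subset S$ be a trefoil exterior with bicollared boundary. Then $H_1(N)\to H_1(S)$ is not an isomorphism.
\end{lemma}

\begin{proof}
Suppose that it is, and let $W=S\setminus\operatorname{Int}N$. Since $H_2(S)=0$, the Mayer--Vietoris sequence
\[
0\to H_1(\partial N)\to H_1(N)\oplus H_1(W)\to H_1(S)\to0
\]
shows that $H_1(\partial N)\to H_1(W)$ is an isomorphism. So the composition $\pi_1(W)\to H_1(W)\cong\pi_1(\partial N)$ is a retraction onto $\pi_1(\partial N)$. By van Kampen's theorem, $\pi_1(N)$ is a retract of $\pi_1(S)\cong\Z$. This is impossible, since $\pi_1(N)$ is non-abelian.
\end{proof}

\subsection{Knotting the tracts}

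\begin{lemma}\label{knot}
There are a shell $A=\{1\leq|x|\leq R\}$ and a sense-preserving bi-Lipschitz homeomorphism $\psi_0$, equal to the identity outside $A$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\psi_0(V)\subset H_{\leq0}$.
\item For every inverse branch $\Lambda^0$ of $\psi_0\circ\Zo$ on $H_{>0}$, the curve $\Lambda^0(\mathcal A)$ has a knotted ball $(O,N)$ with $\Zo(O)\subset A$ and $N\cap\Lambda^0(H_{>0})=\emptyset$. The balls for different branches are congruent.
\end{enumerate}
\end{lemma}

\begin{proof}
The idea is to untie $\kappa$ by a crossing change that takes place between two different sheets of $\Zo$. Such a change leaves each lift of $\kappa$ knotted.

One crossing change unties the trefoil. Let $\nu\subset\operatorname{Int}O_0$ be the segment joining the two strands of $\kappa$ at this crossing, from $p$ to $q$. Every neighbourhood of $\nu$ contains a polyhedral disc $D\supset\nu$ that realizes the change. More precisely, $\partial D$ is the union of two arcs $a$ and $b$ with the same ends, and
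\[
p\in a,\qquad q\in\operatorname{Int}D,\qquad D\cap\kappa=a\cup\{q\},\qquad(\kappa\setminus a)\cup b=\beta_0(\mathcal A),
\]
where $\beta_0$ is a piecewise linear homeomorphism supported in $O_0$.

Take a thin polyhedral band that starts on a small middle piece of $\nu$, otherwise avoids $\nu\cup\kappa\cup\{0\}$, and meets $V$ in a single transverse interior point. Pushing $\nu$ across this band gives a piecewise linear homeomorphism $\xi$ with compact support disjoint from $\kappa\cup\{0\}$. The arc $\xi(\nu)$ misses $V$. In $\R^3\setminus V$, the loop formed by $\nu$ and $\xi(\nu)$ is freely homotopic to a small loop around a ray of $V$. Now choose $D$ so thin that $\xi(D)$ misses $V$, and put $\beta=\xi\circ\beta_0$. Then
\[
\beta(\mathcal A)=(\kappa\setminus a)\cup\xi(b),
\]
and this curve misses $V$.

Lift $\kappa$, $O_0$, $N_0$ and $\nu$ by one inverse branch of $\Zo$ on $H_{>0}$. The lift $\tilde\kappa$ of $\kappa$ then has a knotted ball. Let $\tilde D$ be the lift of $\xi(D)$ that contains the lift $\tilde a\subset\tilde\kappa$ of $a$. The lifts of $\nu$ and $\xi(\nu)$ that start on $\tilde a$ end at different points over $q$. The first of these is the only point of $\tilde\kappa$ over $q$. Therefore
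\[
\tilde D\cap\tilde\kappa=\tilde a.
\]
Give the complement of the branch set the piecewise linear structure pulled back by $\Zo$. Moving $\tilde a$ across the polyhedral disc $\tilde D$ is then realized by a compactly supported homeomorphism. It takes $\tilde\kappa$ to a lift $\tilde{\mathcal A}$ of $\beta(\mathcal A)$. Hence $\tilde{\mathcal A}$ has a knotted ball $(O,N)$.

After rescaling the construction, we may assume that $\Zo(O)$ and the support of $\beta$ lie in the interior of a shell $A'=\{2\leq|x|\leq R/2\}$. Let $\sigma$ be a diffeomorphism, supported in $A$, that preserves $|x|$ and moves points along meridians towards $\mathcal A$. We choose it so that it takes $A'\cap H_{\geq0}$ into a very narrow cone around $\mathcal A$. It fixes $\mathcal A$ and maps $H_{>0}$ into itself. Put $\psi_0=(\beta\circ\sigma)^{-1}$.

Outside $A'$, the set $\psi_0^{-1}(H_{>0})$ is contained in $H_{>0}$. Inside $A'$ it lies as close as we wish to $\beta(\mathcal A)\cap A'$. So it misses $V$, which is (i). Let $\Lambda^0$ be the branch with $\Lambda^0(\mathcal A)=\tilde{\mathcal A}$. The set $\Lambda^0(H_{>0}\cap A')$ lies as close as we wish to $\tilde{\mathcal A}$, so it misses $N$. The rest of $\Lambda^0(H_{>0})$ is mapped by $\Zo$ outside $A'$, so it misses $O$. The other branches are obtained by applying elements of $\Gamma$.
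\end{proof}

Let $K$ be the bi-Lipschitz constant of $\psi_0$, and fix $\lambda$ and $M$ as in Section~\ref{prelim}.

\subsection{A parameter on the hairs}
Put $F(t)=\lambda e^t$. The inverse $F^{-1}$ maps $[M,\infty)$ into itself and is $1/M$-Lipschitz there. Let $t_*$ be its fixed point in this interval. Then $F$ is a homeomorphism of $(t_*,\infty)$ with $F(t)>t$. The next lemma is a version of the parametrization by potential from \cite{SZ,Be}.

\begin{lemma}\label{potential}
Let $f$ be a deformed Zorich map with these $K$ and $\lambda$. Let $\gamma$ be a hair of $\J(f)$ with its endpoint removed. Then
\[
P(x)=\lim_{n\to\infty}F^{-n}(|f^n(x)|)
\]
exists locally uniformly on $\gamma$. The function $P$ maps $\gamma$ homeomorphically onto an interval $(t_\gamma,\infty)$ with $t_\gamma\geq t_*$, and it increases towards $\infty$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{conjugacy} and~\ref{straight}, $f$ is conjugate on its Julia set to the model $G$ of $\Zo_\lambda$ on $B$. The conjugacy changes $w$ by a bounded amount. Since $F^{-2}(|x|)=w(x)+O(1)$ on $H$, it changes $F^{-n}(|f^n(x)|)$ by $O(M^{-n})$. So it is enough to treat $G$.

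Let $\{y\}\times[a,\infty)$ be a hair of $B$, and write $x_n=(y_n,t_n)=G^n(y,t)$. Let $a_n$ be the value of $t_n$ for $t=a$. By \eqref{skew}, $y_n$ does not depend on $t$, and $|x_{n+1}|=F(t_n)$. The same formula gives
\begin{equation}\label{spread}
t_n'-t_n\geq M^n(t'-t)\qquad\text{for }t'>t\geq a.
\end{equation}
Since $|y_{n+1}|\leq F(a_n)$, we obtain $|y_{n+1}|/|x_{n+1}|\leq\exp(-M^n(t-a))$.

Fix $b>a$. For $t\geq b$ and $n\geq n_0(b)$ it follows that $|x_n|\leq2t_n$, and hence $|F^{-1}(t_n)-t_{n-1}|\leq1$. So $F^{-n}(t_n)=F^{-n-1}(|x_{n+1}|)$ converges uniformly for $t\geq b$. Its limit satisfies $P\geq t_*$ and
\[
|F^k(P)-t_k|\leq\frac{M}{M-1}\qquad\text{for }k\geq n_0(b).
\]
Together with \eqref{spread}, this shows that $P$ is strictly increasing in $t$ and unbounded.
\end{proof}

\subsection{Proof of Theorem \ref{wild}}
We show that the wild points can be prescribed.

\begin{lemma}\label{prescribe}
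Let $\mathcal W$ be a non-empty, relatively closed subset of $(t_*,\infty)$ with $F(\mathcal W)=\mathcal W$. There is a deformed Zorich map $f$, with the above $K$ and $\lambda$, such that an interior point $z$ of a hair is wild if and only if $P(z)\in\mathcal W$.
\end{lemma}

\begin{proof}
Fix $s>t_*$. Choose points $c_k\in\mathcal W\cap[s,F(s)]$ so that every point of this set is the limit of a subsequence. Put $r_k=F^{2k}(c_k)$. Then $r_{k+1}\geq F(r_k)$, so the shells $A_k=r_kA$ are disjoint and tend to $\infty$ if we only use $k\geq k_0$ with $k_0$ large. Define
\[
\psi(x)=r_k\psi_0(x/r_k)\quad\text{on }A_k,\qquad\psi(x)=x\quad\text{elsewhere}.
\]
The map $\psi$ is $K$-bi-Lipschitz. Since $V$ is a cone, $\psi(V)\subset H_{\leq0}$. So $f=\psi\circ\Zo_\lambda$ is a deformed Zorich map. Note that $F^{-n}(r_k)\in\mathcal W$ for all $n$ and $k$, and that
\begin{equation}\label{shells}
|F^{-n}(|x|)-F^{-n}(r_k)|\leq M^{1-n}\log R\qquad\text{for }x\in A_k,\ n\geq1.
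\end{equation}
Let $z$ be an interior point of a hair $\gamma$. All points of $\gamma$ have the same itinerary $j_0j_1\dots$.

\smallskip
\emph{Suppose that $P(z)\notin\mathcal W$.} Take a subarc $\gamma'$ around $z$ such that $P(\gamma')$ has positive distance from $\mathcal W$. By Lemma~\ref{potential} and \eqref{shells}, there is $n_0$ such that $f^n(\gamma')$ misses all the shells for $n\geq n_0$. Hence $f$ and $\Zo_\lambda$ agree along the orbits of the points of $f^{n_0}(\gamma')$. By Lemma~\ref{julia}, this arc lies in $\J(\Zo_\lambda)$, and by Lemma~\ref{straight} it is tame. As $f^{n_0}$ is a homeomorphism on a neighbourhood of $\gamma$, the point $z$ is flat.

\smallskip
\emph{Suppose that $P(z)\in\mathcal W$}, and assume for a contradiction that $z$ is flat. Take a subarc $\gamma'$ from $a$ to $b$ that avoids the endpoint of $\gamma$, with $P(a)<P(z)<P(b)$. Close it to a loop $\mathcal L$ by a path $\omega$ that avoids $z$. Choose a neighbourhood $U$ of $z$, as in the definition of flatness, that misses $\omega$ and $\gamma\setminus\gamma'$. The linking number with $\mathcal L$ defines a homomorphism from $H_1(U\setminus\gamma)\cong\Z$ to $\Z$.

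Write $P(z)=F^i(c)$ with $c\in\mathcal W\cap[s,F(s)]$ and $i\in\Z$. Let $k\to\infty$ along a subsequence for which $c_k\to c$, and put $n=2k-i-1$. Then $F^{-n-1}(r_k)\to P(z)$. By Lemma~\ref{potential} and \eqref{shells}, for large $k$ we have
\begin{equation}\label{cross}
|f^{n+1}(a)|<r_k\qquad\text{and}\qquad|f^{n+1}(b)|>Rr_k.
\end{equation}
So there is $z_k\in\gamma'$ with $|f^{n+1}(z_k)|=r_k$. Uniform convergence gives $P(z_k)\to P(z)$, and hence $z_k\to z$.

On $A_k\cap H_{>0}$ we have $\Lambda_{j_n}(x)=\Lambda^0(x/r_k)+(0,0,F^{-1}(r_k))$ for one of the branches $\Lambda^0$ of Lemma~\ref{knot}. Moreover, $\Lambda_{j_n}(x)$ lies in the slab $F^{-1}(r_k)\leq t\leq F^{-1}(Rr_k)$ if and only if $x\in A_k$. So this slab contains a knotted ball $(O,N)$ for $\Lambda_{j_n}(\mathcal A)$ with
\[
N\cap T_{j_n}=\emptyset.
\]
The diameter of $O$ does not depend on $k$. By \eqref{logest}, its distance from $f^n(z_k)$ is bounded. Put $\Lambda=\Lambda_{j_0\dots j_{n-1}}$. Since $O\subset H$, \eqref{contr} shows that $\Lambda(O)\subset U$ for large $k$. As $\gamma\subset\Lambda(T_{j_n})$, we have $\Lambda(N)\subset U\setminus\gamma$.

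We now compute the linking number of $\mathcal L$ with a meridian $\mu$ of $\Lambda(N)$. In the half-space $H$, the path $f^{n+1}(\gamma')$ is homotopic, with fixed ends, to the following path. It runs from $f^{n+1}(a)$ along a sphere about $0$ to $\mathcal A$, then up $\mathcal A$, and then along another such sphere to $f^{n+1}(b)$. Apply $\Lambda\circ\Lambda_{j_n}$ to this homotopy. The result takes place in $\Lambda(T_{j_n})$, so it misses $\mu$. It deforms $\mathcal L$ to a loop which, by \eqref{cross}, meets $\Lambda(O)$ exactly in the knotted spanning arc and runs through that arc once. Hence the linking number is $\pm1$.

It follows that $\mu$ generates $H_1(U\setminus\gamma)$. So $H_1(\Lambda(N))\to H_1(U\setminus\gamma)$ is an isomorphism, which contradicts Lemma~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
For $\mathcal W=(t_*,\infty)$, Lemma~\ref{prescribe} gives a map for which every interior point of every hair is wild. Every arc in the Julia set lies in a hair, so none of these arcs is tame.

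For the second statement, call $n\geq1$ a \emph{gap number} of $\mathcal W$ if $\mathcal W$ has two non-degenerate components with exactly $n$ points of $\mathcal W$ between them. Since $F(\mathcal W)=\mathcal W$, each gap number occurs arbitrarily far to the right. Suppose that the Julia sets belonging to $\mathcal W$ and $\mathcal W'$ are ambiently homeomorphic. The homeomorphism takes hairs to hairs and wild points to wild points. By Lemmas~\ref{potential} and~\ref{prescribe}, it induces an increasing homeomorphism between two half-lines that matches $\mathcal W$ with $\mathcal W'$. Hence $\mathcal W$ and $\mathcal W'$ have the same gap numbers.

Now let $\{n_1,n_2,\dots\}$ be any infinite set of positive integers, and fix $s>t_*$. Choose disjoint non-degenerate closed intervals $I_1<I_2<\dots$ in $[s,F(s))$ that converge to $F(s)$, with $s\in I_1$. Add $n_i$ points between $I_i$ and $I_{i+1}$. Let $\mathcal W$ be the union of the images of this set under all $F^k$, $k\in\Z$. Then $\mathcal W$ is closed in $(t_*,\infty)$ and invariant, and its gap numbers are exactly the $n_i$. This gives continuum many Julia sets, no two of which are ambiently homeomorphic.
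\end{proof}

\end{document}
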